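\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[left=1.3in,right=1.3in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cW}{\mathcal W}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\ubd}{\mathrm d^*}
\newcommand{\diff}{\mathop{}\!\mathrm d}
\DeclareMathOperator*{\Avg}{Avg}
\DeclareMathOperator{\gen}{gen}
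\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Density thresholds for infinite linear patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the positive weights for which the density finite sums theorem of Kra, Moreira, Richter and Robertson holds. A finite set of weights with no common factor is allowed if and only if it lies in a geometric progression. For any other such set the theorem fails, even for sets of density arbitrarily close to one. Both statements follow from general bounds for the density that forces an infinite linear pattern. The upper bound comes from solving word equations in free groups, and the lower bound from failing to solve them in finite extensions of subgroups of $\Q^*$. This cohomological obstruction disproves a previously announced classification of infinite linear patterns and produces thresholds strictly between $0$ and $1$. Its simplest instance arises from the Rudin--Shapiro sequence.
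\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By Szemer\'edi's theorem, a set $A\subset\N$ with positive upper Banach density $\ubd(A)$ contains a shifted and dilated copy of every finite set of integers. The search for infinite configurations in such sets goes back to Erd\H os. After the results of \cite{MRR,KMRR1,KMRR2}, Kra, Moreira, Richter and Robertson \cite{KMRR4} proved the \emph{density finite sums theorem}: for every $k$ there are an infinite set $B\subset\N$ and $t\ge0$ such that $A-t$ contains all sums of at most $k$ distinct elements of $B$. Their survey \cite[Section 3.3]{KMRR3} asks what happens when the summands carry coefficients.

The proof in \cite{KMRR4} is governed by nilsystems. Radi\'c \cite{Radic} made this precise by describing the obstructions to sumsets that come from nilsystems and showing that they disappear in $U^k(\Phi)$-uniform sets; see also Hern\'andez and Radi\'c \cite{HR}. We show that coefficients bring an obstruction of a different nature, and we give a method to find patterns in its absence.

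To state the results, call a word $w=(w_1,\dots,w_d)$ of nonzero integers a \emph{form}, and for $B\subset\N$ write
\[
w(B)=\{w_1b_1+\dots+w_db_d\mid b_1,\dots,b_d\in B,\ b_1>\dots>b_d\}.
\]
Let $s_j(w)=w_1+\dots+w_j$, and call $s(w)=s_d(w)$ the \emph{sum} of $w$. A \emph{pattern} is a nonempty finite set $\cW$ of forms, possibly of different lengths. We say that $A$ \emph{contains} $\cW$ if there are an infinite set $B\subset\N$ and an integer $t\geq0$ with $w(B)\subset A-t$ for all $w\in\cW$. The \emph{threshold} of $\cW$ is
\[
\delta(\cW)=\sup\{\ubd(A)\mid A\subset\N\text{ does not contain }\cW\}.
\]
Thus $\delta(\cW)=0$ means that every set of positive density contains $\cW$.

For $\ell\in\N$ and a nonempty finite set of weights $C\subset\N$, let
\[
\cF_k(\ell,C)=\{(\ell,c_2,\dots,c_d)\mid 1\le d\le k,\ c_2,\dots,c_d\in C\}.
\]
The density finite sums theorem says that $\delta(\cF_k(1,\{1\}))=0$ for all $k$. Our first result determines how far it extends.

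\begin{theorem}\label{thm weights}
Let $C\subset\N$ be nonempty and finite, and let $\ell\in\N$ be a multiple of $\gcd(C)$.
\begin{enumerate}
\item If $C$ is contained in a geometric progression, then $\delta(\cF_k(\ell,C))=0$ for all $k$.
\item Otherwise $\delta(\cF_k(\ell,C))\to1$ as $k\to\infty$.
\end{enumerate}
\end{theorem}

For instance the weights $\{1,2\}$, $\{1,2,4,8\}$ and $\{4,6,9\}$ are allowed, while $\{1,2,3\}$ is not. Theorem \ref{thm general weights} removes the divisibility assumption.

We turn to general patterns. A pattern is \emph{admissible} if all its forms have the same first coefficient $\ell>0$ and no partial sum $s_j(w)$ vanishes. Every other pattern has threshold $1$, as is shown by unions of long intervals and by a construction of Straus; see \cite[Section 1]{Her}. Kousek \cite{Kou} proved that a single form of length two with positive coefficients has threshold $0$. Hern\'andez \cite[Theorems 1.2 and 1.3]{Her} stated that every admissible pattern has threshold $0$. Theorem \ref{thm weights} shows that this statement is false. Proposition \ref{prop RS} is a short counterexample that can be read on its own, and Remark \ref{rem gap} locates the gap in \cite{Her}.

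What matters is the multiplicative structure of the partial sums. The \emph{ratios} of a form $w$ in an admissible pattern are
\[
r_j(w)=s_j(w)/s_{j-1}(w)\in\Q^*\setminus\{1\},\qquad 2\le j\le d.
\]
We write $R(\cW)$ for the set of all ratios of forms in $\cW$.

\begin{definition}
Let $\cW$ be admissible and let $\chi\colon\Lambda\to\Q^*$ be a group homomorphism. A \emph{lift} of $\cW$ to $\Lambda$ is a choice of $\lambda_r\in\chi^{-1}(r)$ for each $r\in R(\cW)$. For $w\in\cW$ put
\[
\lambda_w=\lambda_{r_2(w)}\cdots\lambda_{r_d(w)},
\]
so that $\chi(\lambda_w)=s(w)/\ell$. The \emph{width} of the lift is $\max_s|\{\lambda_w\mid w\in\cW,\ s(w)=s\}|$.
\end{definition}

A lift of width one is a solution in $\Lambda$ of the equations $\lambda_w=\lambda_{w'}$, one for each pair of forms with the same sum. The following is the main result.

\begin{theorem}\label{thm main}
Let $\cW$ be an admissible pattern and $m\in\N$.
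\begin{enumerate}
\item If $\cW$ has a lift of width at most $m$ to some free group, then
\[
\delta(\cW)\le 1-1/m.
\]
\item Suppose that $\chi\colon\Lambda\to\Q^*$ has finite kernel $K$ and that its image contains $R(\cW)$. If every lift of $\cW$ to $\Lambda$ has width at least $m$, then
\[
\delta(\cW)\ge (m-1)/|K|.
\]
This bound is witnessed by sets that have a natural density.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor intro}
Let $\cW$ be an admissible pattern.
\begin{enumerate}
\item If at most $m$ forms of $\cW$ have any given sum, then $\delta(\cW)\le1-1/m$. In particular $\delta(\cW)<1$, and $\delta(\cW)=0$ when the sums are distinct.
\item This bound is attained for every $m$. For example, the pattern
\[
\{b_1+b_2+4b_3,\ \ b_1+2b_2+3b_3\mid b_1>b_2>b_3\text{ in }B\}
\]
has threshold exactly $1/2$.
\item If the elements of $R(\cW)$ are multiplicatively independent, then $\delta(\cW)=0$ if and only if the sums are distinct.
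\item $\delta(\cF_k(1,\{1,\dots,c\}))=0$ if and only if $k\le2$ or $c\le2$.
\end{enumerate}
\end{corollary}

Item (1) contains the density finite sums theorem. It also covers all admissible patterns with forms of length at most two, which confirms the answer to \cite[Question 3.11]{KMRR3} given in \cite{Her}. Moreover, the statement of \cite{Her} becomes true if each form is allowed its own shift (Proposition \ref{prop separate}). We do not prove that the two parts of Theorem \ref{thm main} decide whether $\delta(\cW)=0$ for every pattern; see Section \ref{sec questions}.

Here is the idea behind the theorem. Extending a form by one coefficient moves a point of the Furstenberg system by a dilation, whose factor is the corresponding ratio. We construct an extension of the system on which these dilations act (Section \ref{sec selfsimilar}), and then build $B$ by an induction modelled on \cite{KMRR4,Her} (Section \ref{sec positive}). The construction works for free groups, since no relation has to be checked. Conversely, there are systems on which the dilations only act through a prescribed finite extension of a subgroup of $\Q^*$, and they give the lower bound (Section \ref{sec negative}). Theorem \ref{thm weights} and Corollary \ref{cor intro} are deduced in Section \ref{sec applications}.

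\subsection*{Notation}
We write $\N=\{1,2,\dots\}$, $\N_0=\N\cup\{0\}$, $\Q^*$ for the multiplicative group of $\Q$, and $\Z_p$ for the $p$-adic integers, with valuation $v_p$. The average over a finite set $I$ is $\Avg_{n\in I}$. Functions are real valued.

\section{Preliminaries}\label{sec prelim}

We collect the facts from ergodic theory that are needed for Theorem \ref{thm main}(1). A general reference is \cite{HKbook}.

\subsection{Pronilsystems and multiple averages}
A \emph{pronilsystem} is an inverse limit of a sequence of nilsystems, with no bound on the step. An ergodic system $(Y,\nu,S)$ has a maximal factor $Z$ of this kind, its \emph{pronilfactor}. By \cite{HK05}, a bounded function $h$ satisfies $\E(h\mid Z)=0$ if and only if all its Host--Kra seminorms $\|h\|_{U^k}$ vanish. We use the following results.

\begin{itemize}
\item[(P1)] Pronilsystems are distal. In a finite product of pronilsystems, every orbit closure under finitely many products of powers of the transformations is uniquely ergodic \cite{Lei}.
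\item[(P2)] A measurable factor map between minimal pronilsystems agrees almost everywhere with a continuous one. For finite step this is in \cite[Appendix A]{HKM}, and the general case follows by passing to the maximal $k$-step factors.
\item[(P3)] Let $(Y,\nu,S)$ be ergodic, let $c_1,\dots,c_k$ be distinct integers, and let $h_1,\dots,h_k$ be bounded functions, one of which satisfies $\E(h_i\mid Z)=0$. Then
\[
\lim_{N-M\to\infty}\Avg_{M\le n<N}\Big|\int\prod_{i}h_i\circ S^{c_in}\diff\nu\Big|=0.
\]
See \cite{HK05} and \cite[Section 4]{BHK}.
\item[(P4)] For any measure preserving system, any set $G$ with $\nu(G)>0$ and any integers $c_1,\dots,c_k$, Furstenberg's theorem \cite{Fur} gives
\[
\liminf_{N-M\to\infty}\Avg_{M\le n<N}\nu\Big(\bigcap_iS^{-c_in}G\Big)>0.
\]
\end{itemize}

Throughout, $\Phi=(\Phi_N)$ is a sequence of intervals of $\N$ whose lengths tend to infinity. For a homeomorphism $S$ of a compact metric space, $a\in\gen(\mu,\Phi)$ means that $\Avg_{n\in\Phi_N}\delta_{S^na}\to\mu$ weakly. The next estimate is also known \cite{HK09,Fra}.

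\begin{lemma}\label{lem weights}
Let $a\in\gen(\mu,\Phi)$ in $(X,S)$ and $f\in C(X)$. Let $S_1,\dots,S_k$ be commuting invertible measure preserving maps of $(Y,\nu)$, and let $|h_i|\le1$. Then
\[
\limsup_{N\to\infty}\Big\|\Avg_{n\in\Phi_N}f(S^na)\prod_{i\le k}h_i\circ S_i^n\Big\|_{L^2(\nu)}\le C_k\|f\|_{U^{k+1}(X,\mu,S)}.
\]
\end{lemma}

\begin{proof}
For $k=0$ the left side is $|\int f\diff\mu|$. For $k\ge1$, apply van der Corput's lemma, compose with $S_k^{-n}$, and use the Cauchy--Schwarz inequality and the case $k-1$. The square of the left side is then at most a constant times $\limsup_H\Avg_{j\le H}\|f\cdot f\circ S^j\|_{U^k}$, which is at most $\|f\|_{U^{k+1}}^2$.
\end{proof}

\subsection{Flows}
We work in continuous time, where dilations are invertible. A \emph{flow} $(Y,\nu,T)$ is a measurable, measure preserving and \emph{ergodic} action $(T^t)_{t\in\R}$ on a standard probability space. A time $\tau>0$ is \emph{good} for $Y$ if $T^{q\tau}$ is ergodic for all $q\in\Q^*$. A flow has only countably many eigenvalues, so all but countably many times are good. The following combines results of Frantzikinakis and Kra \cite{FK} and of Ziegler \cite{Zie}; see \cite[Section 2.4]{Pot}.

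\begin{theorem}
Every flow $Y$ has a factor $\pi_Y\colon Y\to Z(Y)$ that is an inverse limit of nilflows and is the pronilfactor of $(Y,\nu,T^\tau)$ for every good $\tau$.
\end{theorem}

Thus $Z(Y)$ is a compact metric space with a continuous distal flow, and $(Z(Y),T^\tau)$ is a minimal pronilsystem for every good $\tau$. Replacing $\tau$ by $\tau/q$, we may use (P1), (P3) and (P4) with rational exponents.

A measure preserving map $\phi\colon Y\to W$ between flows has \emph{speed} $r\in\Q^*$ if $\phi\circ T^t=T^{rt}\circ\phi$ almost everywhere, for each $t$. Factor maps are the maps of speed one. By (P2), a map $\phi$ of speed $r$ induces a continuous surjection $\phi_*\colon Z(Y)\to Z(W)$ of speed $r$ with $\pi_W\phi=\phi_*\pi_Y$. Composition with $\phi$ preserves the vanishing of the seminorms, so
\begin{equation}\label{eq cond}
\E(h\circ\phi\mid Z(Y))=\E(h\mid Z(W))\circ\phi_*\qquad\text{for } h\in L^\infty(W).
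\end{equation}
It follows from \eqref{eq cond} and (P2) that, as topological flows,
\begin{equation}\label{eq limit}
Z(\varprojlim Y_n)=\varprojlim Z(Y_n).
\end{equation}

\subsection{Furstenberg correspondence principle}
The next version thickens the set as in \cite{FKW}. The point $z_0$ is chosen as in \cite{HK09} and \cite[Section 5]{KMRR1}.

\begin{proposition}\label{prop corr}
Let $A\subset\N$, $\ell\in\N$ and $0<\varepsilon<1/2$. There exist a continuous flow $(X,\mu,T)$ on a compact metric space, points $a\in X$ and $z_0\in Z(X)$, an open set $E\subset X$ and a continuous map $\kappa\colon X\to\R/\ell\Z$ such that
\begin{enumerate}
\item $\kappa(T^tx)=\kappa(x)+t$ and $\kappa(a)=0$;
\item $T^ta\in E$ if and only if $\dist(t,A)<\varepsilon$;
\item $E\subset\{x\mid\dist(\kappa(x),\Z)<\varepsilon\}$ and $\mu(E)\ge2\varepsilon\,\ubd(A)$;
\item for every good $\tau$ there is $\Phi$ such that $(a,z_0)\in\gen(\bar\mu,\Phi)$ under $T^\tau$, where $\bar\mu$ is the image of $\mu$ under $x\mapsto(x,\pi_Xx)$.
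\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Z$ act on $\{0,1\}^\Z\times\Z/\ell\Z$ by the shift and by adding one. The $\omega$-limit set of $(\one_A,0)$ carries an invariant measure that gives mass $\ubd(A)$ to $E_0=\{x(0)=1\}$. Hence it carries an ergodic measure that gives $E_0$ at least this mass. Let $X$ be the suspension with roof $1$, let $a=(\one_A,0)$ at height zero, and let $E=\bigcup_{|t|<\varepsilon}T^tE_0$. Let $\kappa$ be the second coordinate plus the height. Then (1)--(3) hold.

Choose a point $(x,z)$ that is generic for $\bar\mu$ under the flow, with $x$ in the $\omega$-limit set of $a$. Take a net $t_i\to\infty$ such that $T^{t_i}a\to x$ and $T^{t_i}$ converges pointwise on $Z(X)$ to a map $u$. Since $Z(X)$ is distal, $u$ is a bijection by Ellis's theorem. Put $z_0=u^{-1}(z)$. Then $(x,z)$ lies in the $\omega$-limit set of $(a,z_0)$. So the orbit of $(a,z_0)$ equidistributes for $\bar\mu$ along some intervals $I_N\subset(0,\infty)$ whose lengths tend to infinity.

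For good $\tau$ let $\Phi_N=\{n\mid n\tau\in I_N\}$. Any weak limit $\eta$ of the averages along $\Phi$ is $T^\tau$-invariant and satisfies $\frac1\tau\int_0^\tau T^t\eta\diff t=\bar\mu$. As $\bar\mu$ is ergodic for $T^\tau$, we get $T^t\eta=\bar\mu$ for almost every $t$, and so $\eta=\bar\mu$.
\end{proof}

\section{Self-similar extensions}\label{sec selfsimilar}

\begin{definition}
A \emph{pointed flow} is a flow $Y$ together with a base point in $Z(Y)$. A map $\phi$ of any speed between pointed flows is \emph{pointed} if $\phi_*$ sends base point to base point.
\end{definition}

The base point records the position of the integer $0$. If $\gamma\colon Y\to Y$ is pointed of speed $r$ and $z$ is the base point, then
\begin{equation}\label{eq dilation}
\gamma_*(T^tz)=T^{rt}z\qquad\text{for all }t\in\R.
\end{equation}
In particular $\gamma_*$ is the identity when $r=1$. This section is devoted to the following theorem.

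\begin{theorem}\label{thm selfsimilar}
Let $X$ be a pointed flow, $F$ a finitely generated free group and $\chi\colon F\to\Q^*$ a homomorphism. There exist a pointed flow $Y$, a pointed factor map $\phi\colon Y\to X$ and an action $(\gamma_g)_{g\in F}$ on $Y$ such that each $\gamma_g$ is a pointed map of speed $\chi(g)$.
\end{theorem}

We first show that pointed flows can be amalgamated.

\begin{lemma}\label{lem amalgam}
Let $\phi_i\colon Y_i\to W$, $i=1,2$, be pointed factor maps. There exist a pointed flow $V$ and pointed factor maps $\psi_i\colon V\to Y_i$ with $\phi_1\psi_1=\phi_2\psi_2$.
\end{lemma}

\begin{proof}
Let $\nu_i$, $\pi_i$ and $z_i$ be the measure, the map to the pronilfactor and the base point of $Y_i$. The orbit closure $\Xi$ of $(z_1,z_2)$ in $Z(Y_1)\times Z(Y_2)$ is minimal by distality. Fix an ergodic measure $\xi$ on $\Xi$. It has full support, and its marginals are the unique invariant measures of the $Z(Y_i)$. Since the $\phi_i$ are pointed, $\phi_{1*}$ and $\phi_{2*}$ define the same factor map $\Xi\to Z(W)$.

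Let $\eta$ be the relatively independent joining of $W$ and $\Xi$ over $Z(W)$. By \eqref{eq cond}, the projection of $\eta$ to $W\times Z(Y_i)$ is the image of $\nu_i$ under $(\phi_i,\pi_i)$. Disintegrate $\nu_i$ over this map into measures $\nu_{i,x,\zeta}$, and put
\[
\sigma=\int\nu_{1,x,\zeta_1}\times\nu_{2,x,\zeta_2}\diff\eta(x,\zeta_1,\zeta_2).
\]
This invariant measure has marginals $\nu_1$ and $\nu_2$, is carried by $\{\phi_1y_1=\phi_2y_2\}$, and has image $\xi$ under $\pi_1\times\pi_2$. Since $\nu_1$, $\nu_2$ and $\xi$ are ergodic, almost every ergodic component of $\sigma$ has the same three properties. Let $V$ be $Y_1\times Y_2$ with such a component, and let $\psi_i$ be the projections.

The continuous map $(\psi_{1*},\psi_{2*})$ sends the measure of $Z(V)$ to $\xi$. Its image is compact, so it contains $\Xi$. Take a preimage of $(z_1,z_2)$ as the base point of $V$.
\end{proof}

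\begin{proof}[Proof of Theorem \ref{thm selfsimilar}]
We use a back-and-forth construction. Every factor of a pointed flow $Y$ is pointed by the image of the base point. A \emph{partial symmetry} of $Y$ of speed $r$ is an invertible pointed map $\theta\colon D\to D'$ of speed $r$ between two factors $\alpha\colon Y\to D$ and $\alpha'\colon Y\to D'$. It remains a partial symmetry of every pointed extension of $Y$.

Given such a $\theta$, rescale time by $r$ in $D'$ and in a second copy of $Y$, and apply Lemma \ref{lem amalgam} to $\theta\alpha$ and $\alpha'$. We obtain pointed maps $\psi,\psi'\colon V\to Y$ of speeds $1$ and $r$ with $\theta\alpha\psi=\alpha'\psi'$. View $V$ as an extension of $Y$ through $\psi$. Then $\psi'$ defines a partial symmetry of $V$, from the factor generated by $\psi'$ onto the factor $Y$, and it extends $\theta$. So, after passing to a pointed extension, we can extend $\theta$ until its range contains $Y$. Applying this to the inverse, we can also make its domain contain $Y$.

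Start with $Y_0=X$. To each free generator $g$ assign the identity of the trivial factor, regarded as a partial symmetry of speed $\chi(g)$. Given $Y_n$, extend these partial symmetries in turn to obtain a pointed extension $Y_{n+1}$ in which all their domains and ranges contain $Y_n$. Let $Y=\varprojlim Y_n$, which is pointed by \eqref{eq limit}.

The partial symmetries assigned to $g$ define an automorphism of the measure algebra of $Y$, and hence an invertible map $\gamma_g$ of speed $\chi(g)$. The base point and its image under $\gamma_{g*}$ have the same projection to every $Z(Y_n)$, so $\gamma_g$ is pointed. Since $F$ is free, these maps generate an action of $F$.
\end{proof}

\section{Linear patterns in return time sets}\label{sec positive}

In this section we prove Theorem \ref{thm main}(1). Fix an admissible pattern $\cW$ with first coefficient $\ell$, and a lift $\lambda$ to a free group $F$, which we may take finitely generated. Fix $A\subset\N$ with $\ubd(A)>0$, and $\varepsilon>0$ such that
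\begin{equation}\label{eq eps}
\varepsilon\Big(1+\sum_j|w_j|\Big)<\frac12\qquad\text{for all }w\in\cW.
\end{equation}
Take $X,a,z_0,E,\kappa$ from Proposition \ref{prop corr}. Apply Theorem \ref{thm selfsimilar} to $X$ with base point $z_0$ to obtain $(Y,\nu)$, $\phi$ and $(\gamma_g)$. Fix a time $\tau$ that is good for $Y$, and the corresponding sequence $\Phi$. We abbreviate $Z=Z(Y)$ and $\gamma_w=\gamma_{\lambda_w}$.

\subsection{An exchange identity}
A single identity provides both the shift $t$ and the elements of $B$.

\begin{proposition}\label{prop exchange}
Let $g_1,\dots,g_k\in F$ be such that the numbers $r_i=\chi(g_i)$ are distinct. For $f\in C(X)$ and $h_1,\dots,h_k\in L^\infty(\nu)$,
\begin{equation}\label{eq exchange}
\begin{split}
\lim_{N\to\infty}\Avg_{n\in\Phi_N}f(T^{n\tau}a)&\int\prod_ih_i(T^{r_in\tau}y)\diff\nu(y)\\
&=\lim_{J\to\infty}\Avg_{1\le j\le J}\int f(\phi y)\prod_ih_i(T^{j\tau}\gamma_{g_i}y)\diff\nu(y).
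\end{split}
\end{equation}
\end{proposition}

\begin{proof}
We show that the difference of the two averages tends to zero as $N,J\to\infty$ independently. This also proves that the limits exist.

Note that $h_i(T^{j\tau}\gamma_{g_i}y)=(h_i\circ\gamma_{g_i})(T^{j\tau/r_i}y)$ and that $0,1/r_1,\dots,1/r_k$ are distinct. By (P3) and \eqref{eq cond}, we may replace each $h_i$ by $\E(h_i\mid Z)\circ\pi_Y$ on both sides. Approximating in $L^1$ by uniformly bounded functions, we may assume that $h_i=H_i\circ\pi_Y$ with $H_i\in C(Z)$.

Let $H\in C(Z(X))$ be close to $\E(f\mid Z(X))$ in $L^{2^{k+1}}$, so that $\|f-H\circ\pi_X\|_{U^{k+1}}$ is small. Apply Lemma \ref{lem weights} to the function $(x,\zeta)\mapsto f(x)-H(\zeta)$ and the generic point $(a,z_0)$. It shows that replacing $f(T^{n\tau}a)$ by $H(T^{n\tau}z_0)$ makes an arbitrarily small error on the left. By (P3) and \eqref{eq cond}, replacing $f\circ\phi$ by $H\circ\phi_*\circ\pi_Y$ makes an arbitrarily small error on the right.

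Let $z$ be the base point of $Y$, so that $\phi_*z=z_0$, and put
\[
u(n,j)=H(\phi_*T^{n\tau}z)\prod_iH_i(T^{(j+r_in)\tau}z).
\]
The map $T^\tau$ is uniquely ergodic on $Z$, so the $n$th term on the left is now the mean of $u(n,j)$ over $j$. For the same reason, and by \eqref{eq dilation}, the $j$th term on the right is the mean of $u(n,j)$ over $n$. By (P1), applied in $Z^{k+1}$, the averages of $u$ over rectangles converge as both side lengths tend to infinity, uniformly in the position of the rectangle. Both iterated means equal this limit.
\end{proof}

\begin{corollary}\label{cor recurrence}
Let $U\subset X$ be open and let $G\subset\phi^{-1}U$ satisfy $\nu(G)>0$. There are arbitrarily large $\beta>0$ such that $T^\beta a\in U$ and
\begin{equation}\label{eq recurrence}
\nu\Big(G\cap\bigcap_{r\in R(\cW)}T^{-(r-1)\beta}\gamma_{\lambda_r}G\Big)>0.
\end{equation}
\end{corollary}

\begin{proof}
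Apply Proposition \ref{prop exchange} to the elements $\lambda_r$ together with the identity of $F$. Take $h_i=\one_{\gamma_{g_i}G}$, and take $f\ge0$ positive exactly on $U$. The $j$th term on the right is $\int f(\phi y)\prod_i\one_G(T^{j\tau/r_i}y)\diff\nu$. The right side is therefore positive, by (P4) applied to a subset of $G$ on which $f\circ\phi$ is bounded away from zero. Hence the $n$th term on the left is positive for arbitrarily large $n$, and we take $\beta=n\tau$.
\end{proof}

\subsection{Construction of the infinite set}
Let $V=\{x\in X\mid\kappa(x)\in(-\varepsilon,\varepsilon)+\ell\Z\}$.

\begin{lemma}\label{lem induction}
Let $t_w>0$, for $w\in\cW$, be real numbers such that
\begin{equation}\label{eq start}
\nu\Big(\phi^{-1}V\cap\bigcap_{w\in\cW}\gamma_w^{-1}\phi^{-1}T^{-t_w}E\Big)>0.
\end{equation}
Then there is an infinite set $B\subset\N$ with $w(B)\subset A-t'_w$ for all $w\in\cW$, where $t'_w$ is the integer nearest to $t_w$.
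\end{lemma}

\begin{proof}
Let $\mathcal T$ be the set of nonempty initial segments of forms in $\cW$. It is a tree with root $o=(\ell)$. For $v\in\mathcal T$ define $\lambda_v$ and $\gamma_v$ by the same formulas as for $\cW$. Then $\gamma_v$ has speed $s(v)/\ell$, and $\gamma_o$ is the identity. Let $U_v^0=T^{-t_v}E$ if $v\in\cW$ and $U_v^0=X$ otherwise, and then intersect $U_o^0$ with $V$.

We construct reals $\beta_n>\beta_{n-1}+\ell$, starting from $\beta_0=0$, and open sets
\begin{equation}\label{eq sets}
U_v^n=U_v^{n-1}\cap\bigcap_{(v,c)\in\mathcal T}T^{-c\beta_n/\ell}U_{(v,c)}^{n-1},
\end{equation}
such that $T^{\beta_n}a\in U_o^{n-1}$ and $G_n=\bigcap_v\gamma_v^{-1}\phi^{-1}U_v^n$ has positive measure.

The set $G_0$ has positive measure by \eqref{eq start}. Given $G_{n-1}$, choose $\beta_n$ by Corollary \ref{cor recurrence} with $G=G_{n-1}$ and $U=U_o^{n-1}$. Let $y$ belong to the set in \eqref{eq recurrence}. Let $v'=(v,c)\in\mathcal T$ and $r=s(v')/s(v)$. Since $(r-1)s(v)=c$,
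\[
T^{c\beta_n/\ell}\gamma_vy=\gamma_vT^{(r-1)\beta_n}y\in\gamma_v\gamma_{\lambda_r}G_{n-1}=\gamma_{v'}G_{n-1}\subset\phi^{-1}U_{v'}^{n-1}.
\]
So almost every such $y$ lies in $G_n$, and the induction continues.

Now let $w\in\cW$ and $i_1>\dots>i_d$. We have $T^{\beta_{i_1}}a\in U_o^{i_1-1}$, and the sets $U_v^n$ decrease with $n$. Repeated use of \eqref{eq sets} gives
\[
T^{(w_1\beta_{i_1}+\dots+w_d\beta_{i_d})/\ell}a\in U_w^{i_d-1}\subset T^{-t_w}E.
\]
Since $T^{\beta_i}a\in V$, there are positive integers $b_1<b_2<\cdots$ with $|\beta_i-\ell b_i|<\varepsilon$. By \eqref{eq eps} and Proposition \ref{prop corr}(2), the number $t_w+w_1b_{i_1}+\dots+w_db_{i_d}$ is at distance less than $1/2$ from an element of $A$. That element is $t'_w+w_1b_{i_1}+\dots+w_db_{i_d}$.
\end{proof}

\subsection{The choice of the shift}

\begin{proof}[Proof of Theorem \ref{thm main}(1)]
Suppose that $\lambda$ has width at most $m$ and that $\ubd(A)>1-1/m$. It suffices to obtain \eqref{eq start} with all the $t_w$ equal.

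Let $e=\E(\one_{\phi^{-1}E}\mid Z)$, viewed as a function on $Y$. The map $\kappa\circ\phi$ is measurable with respect to $Z$. So by Proposition \ref{prop corr}(3), $e$ vanishes outside a set of measure $2\varepsilon$ and has integral at least $2\varepsilon\,\ubd(A)$. Hence $\Omega=\{e\ge\ubd(A)\}$ has positive measure.

For each sum $s$ that occurs in $\cW$, choose a form $w^s\in\cW$ with this sum, and let
\[
E_s=\bigcap_{w\in\cW,\ s(w)=s}\gamma_{w^s}\gamma_w^{-1}\phi^{-1}E.
\]
This is an intersection of at most $m$ sets. The maps $\gamma_{w^s}\gamma_w^{-1}$ have speed one, so they commute with the flow and act trivially on $Z$. By \eqref{eq cond}, each of these sets has conditional expectation $e$. Therefore
\[
\E(\one_{E_s}\mid Z)\ge1-m(1-\ubd(A))>0\qquad\text{on }\Omega.
\]

Let $\psi\colon\R/\ell\Z\to[0,1]$ be continuous, equal to $1$ on $(-\varepsilon/2,\varepsilon/2)$ and to $0$ outside $(-\varepsilon,\varepsilon)$. Apply Proposition \ref{prop exchange} to the elements $\lambda_{w^s}$, the functions $\one_{E_s}$ and $f=\psi\circ\kappa$. By (P3), the left side of \eqref{eq exchange} is at least a positive constant times
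\[
\liminf_{N\to\infty}\Avg_{n\in\Phi_N}\psi(n\tau)\,\nu\Big(\bigcap_sT^{-sn\tau/\ell}\Omega\Big).
\]
To see that this is positive, apply (P4) in $Y\times\R/\ell\Z$ to the set $\Omega\times(0,\varepsilon/2)$, with exponents $0$, $1$ and all the $s/\ell$. Whenever the resulting intersection is nonempty, the exponents $0$ and $1$ force $\psi(n\tau)=1$.

Hence the right side of \eqref{eq exchange} is positive. For some $t=j\tau>0$, the points $y\in\phi^{-1}V$ with $T^t\gamma_{w^s}y\in E_s$ for all $s$ thus form a set of positive measure. These points satisfy $T^t\gamma_wy\in\phi^{-1}E$ for every $w\in\cW$. Lemma \ref{lem induction} completes the proof.
\end{proof}

\begin{proposition}\label{prop separate}
Let $\cW$ be admissible and $\ubd(A)>0$. There are an infinite set $B\subset\N$ and integers $t'_w\ge0$ such that $w(B)\subset A-t'_w$ for all $w\in\cW$.
\end{proposition}

\begin{proof}
Lift $\cW$ to the free group on $R(\cW)$. By the ergodicity of $Y$, the numbers $t_w$ can be chosen one at a time so that \eqref{eq start} holds. Apply Lemma \ref{lem induction}.
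\end{proof}

\begin{remark}\label{rem gap}
In \cite[Proposition 5.2]{Her}, a seminorm estimate is applied to an average that has one iterate for each edge of the tree $\mathcal T$. The exponent attached to an edge is proportional to $r-1$, where $r$ is its ratio. The estimate requires distinct exponents, but different edges can have the same ratio. This does not happen for forms of length at most two, or in the setting of \cite{KMRR4}. In Lemma \ref{lem induction}, all edges of ratio $r$ are handled by the single set $\gamma_{\lambda_r}G$.
\end{remark}

\section{Obstructions from finite extensions}\label{sec negative}

We now prove Theorem \ref{thm main}(2), beginning with an explicit example. This section is independent of Sections \ref{sec prelim}--\ref{sec positive}.

\subsection{A counterexample from the Rudin--Shapiro sequence}
Let $f(n)=(-1)^{u(n)}$, where $u(n)$ is the number of blocks $11$ in the binary expansion of $n$. Recall that $f$ has mean zero. For $L\ge3$ consider the set of Straus type
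\[
S=\N\setminus\bigcup_{j\in\Z}\big(j+2^{L+|j|}\N\big).
\]
It has lower density at least $1-3\cdot2^{-L}$. No increasing sequence in $S$ converges in $\Z_2$ to an integer.

\begin{proposition}\label{prop RS}
The set $A=\{n\in S\mid f(n)=1\}$, whose lower density is at least $1/2-3\cdot2^{-L}$, does not contain the admissible pattern $\{(1),(1,-2,2)\}$.
\end{proposition}

\begin{proof}
For $z\in\Z_2$ with binary digits $z_i$, put $f_M(z)=(-1)^{\sum_{i<M}z_iz_{i+1}}$. Let $z\in\Z_2\setminus\Z$ and $h\in\Z$. Then $z$ has infinitely many digits of each kind, so on a neighborhood of $z$, adding $h$ changes only a bounded initial block of digits. Hence
\[
\rho(h,z)=\lim_{M\to\infty}f_M(z+h)f_M(z)
\]
exists and is locally constant in $z\in\Z_2\setminus\Z$. It equals $f(n+h)f(n)$ for all $n\in\N$ close enough to $z$. Let $\bar z=-1-z$, which has digits $1-z_i$. Then $f_M(\bar z)=(-1)^{M+z_0+z_M}f_M(z)$, and we obtain
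\begin{equation}\label{eq RS}
\rho(h+h',z)=\rho(h,z+h')\rho(h',z),\qquad\rho(h,\bar z)=(-1)^h\rho(-h,z).
\end{equation}

Suppose that $b_1<b_2<\cdots$ and $t$ satisfy $t+b_k\in A$ and $t+b_k-2b_j+2b_i\in A$ whenever $i<j<k$. Passing to a subsequence, we may assume that $b_k\to\beta$ in $\Z_2$. Then $z=t+\beta$ is not an integer, and neither is any point of $\pm\beta+\Z$. We may also assume that $\rho(-2b_j,z)=\sigma$ does not depend on $j$.

Letting $k\to\infty$ gives $1=\rho(2b_i-2b_j,z)=\rho(2b_i,z-2b_j)\,\sigma$. Letting $j\to\infty$ gives $\rho(2b_i,t-\beta)=\sigma$. Put $h=2t+1$, so that $t-\beta=\bar z+h$. Together with the second identity in \eqref{eq RS}, this shows that
\[
\rho(2b_i,\bar z+h)=\sigma=\rho(2b_i,\bar z).
\]
Expanding $\rho(h+2b_i,\bar z)$ in two ways, we deduce that $\rho(h,\bar z)=\rho(h,\bar z+2b_i)$. Finally let $i\to\infty$. Since $\bar z+2\beta=z-h$, we get
\[
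\rho(h,\bar z)=\rho(h,z-h)=\rho(-h,z).
\]
As $h$ is odd, this contradicts \eqref{eq RS}.
\end{proof}

\begin{remark}
The local uniformity seminorms of $f$ vanish \cite{Radic}, and $S$ can be approximated in density by periodic sets. So all these seminorms of $\one_A-\frac12\one_S$ vanish along $\Phi_N=\{1,\dots,N\}$. On the other hand, $S$ contains the pattern, by Corollary \ref{cor intro}(1). Thus the pattern is lost in passing to a uniform half of $S$.

The ratios of $(1,-2,2)$ are $-1,-1$, so the relevant equation is $\lambda_{-1}^2=1$. The sign in \eqref{eq RS} reflects an observation of Baake, Roberts and Yassawi \cite{BRY}: the Rudin--Shapiro shift has a reversing symmetry of order four, but none of order two.
\end{remark}

\subsection{A cocycle for the affine group}
Let $\cW$, $\chi\colon\Lambda\to\Q^*$, $K$ and $m$ be as in Theorem \ref{thm main}(2). Let $\Gamma$ be the group generated by $R(\cW)$, and choose $\sigma\colon\Gamma\to\Lambda$ with $\chi(\sigma(r))=r$. Fix a prime $p$ with $\Gamma\subset\Z_p^\times$. Let $\cG$ be the group of maps
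\[
g(z)=rz+h\qquad(r\in\Gamma,\ h\in\Q\cap\Z_p)
\]
of $\Z_p$, and write $g'=r$. This countable solvable group preserves Haar measure and acts freely on $\Z_p\setminus\Q$. Enumerate it as $g_1,g_2,\dots$

The next lemma is a version, with continuity almost everywhere, of the vanishing of second cohomology for hyperfinite equivalence relations \cite{FM}.

\begin{lemma}\label{lem cocycle}
For every $\varepsilon>0$ there are locally constant maps $e_n\colon\Z_p\to\cG$ and $\tilde e_n\colon\Z_p\to\Lambda$, for $n\ge0$, with $\chi(\tilde e_n(z))=e_n(z)'$, such that the clopen sets $O_n(g)=\{z\mid e_n(gz)g=e_n(z)\}$ satisfy the following.
\begin{enumerate}
\item If $z\in O_n(g)$, then $z\in O_{n+1}(g)$ and $\tilde e_{n+1}(gz)^{-1}\tilde e_{n+1}(z)=\tilde e_n(gz)^{-1}\tilde e_n(z)$.
\item The set $W_n=O_n(g_1)\cap\dots\cap O_n(g_n)$ has measure at least $1-\varepsilon2^{-n}$.
\end{enumerate}
\end{lemma}

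\begin{proof}
We claim that for every finite set $\Sigma\subset\cG$ and every $\eta>0$ there is a locally constant map $q\colon\Z_p\to\cG$ such that, outside a set of measure at most $\eta$,
\begin{equation}\label{eq tower}
q(gz)g=q(z)\qquad\text{for all }g\in\Sigma.
\end{equation}
By the theorem of Ornstein and Weiss \cite{OW}, the orbit relation of the amenable group $\cG$ is, up to a null set, an increasing union of Borel equivalence relations with finite classes. One of them contains $(z,gz)$ for all $g\in\Sigma$ and all $z$ outside a set of measure $\eta/2$. Choose representatives of its classes measurably, and let $q(z)$ be the element of $\cG$ that sends $z$ to its representative. By freeness, \eqref{eq tower} holds outside that set and a null set. Changing $q$ on a set of sufficiently small measure makes it locally constant and proves the claim.

Let $e_0$ and $\tilde e_0$ be constantly equal to the identity. Given $e_n$ and $\tilde e_n$, put $\psi(z)=e_n(z)z$. Apply the claim to the finite set
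\[
\Sigma=\{e_n(g_iz)g_ie_n(z)^{-1}\mid z\in\Z_p,\ i\le n+1\},
\]
and define
\[
e_{n+1}(z)=q(\psi z)\,e_n(z),\qquad\tilde e_{n+1}(z)=\sigma\big(q(\psi z)'\big)\,\tilde e_n(z).
\]
If $z\in O_n(g)$ then $\psi(gz)=\psi(z)$, which gives (1).

For $i\le n+1$, the element $\hat g=e_n(g_iz)g_ie_n(z)^{-1}$ sends $\psi(z)$ to $\psi(g_iz)$. If \eqref{eq tower} holds at $\psi(z)$, then
\[
e_{n+1}(g_iz)g_i=q(\hat g\psi z)\,\hat g\,e_n(z)=e_{n+1}(z).
\]
The preimage under $\psi$ of a set of measure $\eta$ has measure at most $\eta\,|e_n(\Z_p)|$. So (2) holds for $n+1$ when $\eta$ is small.
\end{proof}

On the open set $O(g)=\bigcup_nO_n(g)$ define
\[
\rho(g,z)=\tilde e_n(gz)^{-1}\tilde e_n(z)\qquad\text{for }z\in O_n(g).
\]
This is well defined and locally constant in $z$, and $\chi(\rho(g,z))=g'$. The set $\Omega=\bigcap_gO(g)$ contains $\bigcap_nW_n$. If $z\in O_n(\tilde g)\cap O_n(g\tilde g)$, then $\tilde gz\in O_n(g)$. Hence $\Omega$ is $\cG$-invariant and
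\begin{equation}\label{eq cocycle}
\rho(g\tilde g,z)=\rho(g,\tilde gz)\rho(\tilde g,z)\qquad\text{for }z\in\Omega.
\end{equation}
We identify $h\in\Q\cap\Z_p$ with the translation by $h$. The map $\theta_n(z)=\tilde e_n(z)^{-1}\sigma(e_n(z)')$ is locally constant and takes values in $K$. For $z\in O_n(h)$ we have $e_n(z+h)'=e_n(z)'$, and so
\begin{equation}\label{eq theta}
\rho(h,z)=\theta_n(z+h)\theta_n(z)^{-1}.
\end{equation}

\subsection{Proof of Theorem \ref{thm main}(2)}
Lifts exist and have width at most $|K|$, so $m\le|K|$. For each $n$ choose a set $D_n\subset K$ with $m-1$ elements such that the clopen set
\[
P_n=W_1\cap\dots\cap W_n\cap\theta_n^{-1}(D_n)
\]
has measure at least $(1-\varepsilon)(m-1)/|K|$. Choose $n_1<n_2<\cdots$ along which these measures converge, and let
\[
A=\bigcup_{j\ge1}\{x\in\N\cap P_{n_j}\mid N_j+j\le x<N_{j+1}\}.
\]
Each set $\N\cap P_n$ is periodic, with density equal to the measure of $P_n$. If $(N_j)$ grows fast enough, then $A$ has a natural density, which is at least $(1-\varepsilon)(m-1)/|K|$.

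Suppose that $A$ contains $\cW$, with shift $t$ and $B=\{b_1<b_2<\cdots\}$. We will construct a lift of width at most $m-1$, which is a contradiction. We may assume that $b_i\to\beta$ in $\Z_p$. Put $x_i=t+\ell b_i$ and $z=t+\ell\beta$. Let $\mathcal H$ be the set of all numbers
\[
w_2b_{i_2}+\dots+w_db_{i_d}\qquad(w\in\cW,\ i_2>\dots>i_d),
\]
where the empty sum is $0$. For $h\in\mathcal H$ we have $x_i+h\in A$ for all large $i$. The sets $W_n$ are closed, so $z+h\in\bigcap_nW_n$, and therefore $z\in\Omega$.

We first show that
\begin{equation}\label{eq few}
|\{\rho(h,z)\mid h\in\mathcal H\}|\le m-1.
\end{equation}
Take finitely many $h\in\mathcal H$, and take $n_0$ such that $z\in O_{n_0}(h)$ for all of them. When $i$ is large, $x_i\in O_{n_0}(h)$ and $\rho(h,x_i)=\rho(h,z)$. The gaps between the blocks of $A$ tend to infinity, so the points $x_i+h$ also lie in a single set $P_n$ with $n\ge n_0$. By \eqref{eq theta}, all these values $\rho(h,z)$ belong to $D_n\theta_n(x_i)^{-1}$. This proves \eqref{eq few}.

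Next we define the lift. For $s\in\Gamma$ let $\Delta_s\in\cG$ be the dilation $y\mapsto t+s(y-t)$, and put $u_s=\rho(\Delta_s,z)$. Passing to a subsequence of $(b_i)$, we may assume that for each $r\in R(\cW)$ the element
\[
k_r=\rho((r-1)\ell b_i,z)\in K
\]
does not depend on $i$. Then $\lambda_r=k_r^{-1}u_r$ defines a lift of $\cW$ to $\Lambda$.

Since $\Delta_s(y+h)=\Delta_s(y)+sh$, equation \eqref{eq cocycle} gives
\[
\rho(sh,\Delta_sz)\,u_s=\rho(\Delta_s,z+h)\,\rho(h,z).
\]
Take $h=(r-1)\ell b_i$. As $i\to\infty$ we have $z+h\to\Delta_rz$, and $\rho(\Delta_s,\Delta_rz)=u_{sr}u_r^{-1}$. By local constancy, for each $s\in\Gamma$ and $r\in R(\cW)$,
\begin{equation}\label{eq edge}
\rho\big(s(r-1)\ell b_i,\Delta_sz\big)=u_{sr}\lambda_r^{-1}u_s^{-1}\qquad\text{for all large }i.
\end{equation}

Fix $w\in\cW$. Write $r_j=r_j(w)$ and $q_j=s_j(w)/\ell\in\Gamma$, so that $w_j=q_{j-1}(r_j-1)\ell$. For $h=w_2b_{i_2}+\dots+w_db_{i_d}$, equation \eqref{eq cocycle} expresses $\rho(h,z)$ as the product, over $j=d,d-1,\dots,2$ in this order, of the factors
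\[
\rho\big(w_jb_{i_j},\ z+w_2b_{i_2}+\dots+w_{j-1}b_{i_{j-1}}\big).
\]
Choose $i_d$ large, then $i_{d-1}$ large in terms of $i_d$, and so on. The second argument of the $j$th factor is then so close to $t+s_{j-1}(w)\beta=\Delta_{q_{j-1}}z$ that it can be replaced by this point. By \eqref{eq edge}, the factor equals $u_{q_j}\lambda_{r_j}^{-1}u_{q_{j-1}}^{-1}$. Since $u_1$ is the identity, the product telescopes to
\[
\rho(h,z)=u_{s(w)/\ell}\,\lambda_w^{-1}.
\]
By \eqref{eq few}, the forms with a given sum produce at most $m-1$ values of $\lambda_w$. So $\lambda$ has width at most $m-1$, and the proof is complete. \qed

\section{Combinatorial applications}\label{sec applications}

Most of our lower bounds use the following groups of Heisenberg type. For primes $p_1,p_2$ and $n\ge2$, let $\Lambda(p_1,p_2,n)$ be $\Q^*\times\Z/n\Z$ with the product
\[
(r,i)(s,j)=(rs,\ i+j+v_{p_1}(r)v_{p_2}(s)).
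\]
Let $\chi$ be the first coordinate. Its kernel $K=\Z/n\Z$ is central, and any two elements above $r$ and $s$ have commutator
\[
\omega(r,s)=v_{p_1}(r)v_{p_2}(s)-v_{p_2}(r)v_{p_1}(s)\pmod n.
\]

\subsection{Weighted finite sums}
Let $g=\gcd(C)$. Let $Q(\ell,C)$ be the set of quotients $c'/c$, with $c,c'\in C$, that are also quotients of two elements of $\ell+g\N_0$. If $g$ divides $\ell$, then every quotient $c'/c=c'\ell/c\ell$ qualifies. So the next result implies Theorem \ref{thm weights}.

\begin{theorem}\label{thm general weights}
Let $\ell\in\N$ and let $C\subset\N$ be nonempty and finite. If $Q(\ell,C)$ generates a cyclic group, then $\delta(\cF_k(\ell,C))=0$ for all $k$. Otherwise $\delta(\cF_k(\ell,C))\to1$ as $k\to\infty$.
\end{theorem}

\begin{proof}
Suppose first that $Q(\ell,C)\subset q^\Z$ for some rational $q>1$. Choose representatives $y$ for the cosets of $q^\Z$ in the positive rationals. Let $F$ be the free group on symbols $\alpha$ and $\xi_y$, with $\chi(\alpha)=q$ and $\chi(\xi_y)=y$. Define $\zeta(q^iy)=\alpha^i\xi_y$. For $x\in\ell+g\N_0$ and $c\in C$, put
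\[
\lambda_{1+c/x}=\zeta(x)^{-1}\zeta(x+c).
\]
This is well defined. Indeed, if $c/x=c'/x'$, then $x'/x=c'/c=q^i$ for some $i$, so $\zeta(x')=\alpha^i\zeta(x)$ and $\zeta(x'+c')=\alpha^i\zeta(x+c)$. Now $\lambda_w=\zeta(\ell)^{-1}\zeta(s(w))$. So the lift has width one, and Theorem \ref{thm main}(1) applies.

Suppose now that the group is not cyclic. Dividing all coefficients by a common factor does not affect lifts or their widths, so we may assume that $\gcd(\ell,g)=1$. Choose multiplicatively independent elements $q_1=c_1'/c_1$ and $q_2=c_2'/c_2$ of $Q(\ell,C)$, and primes $p_1,p_2$ for which the integer $\omega(q_1,q_2)$ is nonzero. In lowest terms, $q_1$ and $q_2$ have numerator and denominator coprime to $g$, and both are congruent to $1$ modulo $g$.

Write $c_1c_2=P'P''$, where every prime factor of $P'$ divides $g$ and $P''$ is coprime to $g$. Choose $N\in\N$ with $q_1^N\equiv q_2^N\equiv1\pmod{P'}$. Let $n$ be any prime that does not divide $N^2\omega(q_1,q_2)$. We claim that for large $k$, every lift of $\cF_k(\ell,C)$ to $\Lambda=\Lambda(p_1,p_2,n)$ has width $n$. By Theorem \ref{thm main}(2), the threshold is then at least $1-1/n$, which proves the theorem.

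If the claim fails, then by K\H onig's lemma there is a choice of $\lambda_r$, for all ratios of $\bigcup_k\cF_k(\ell,C)$, such that each set $\Sigma(x)=\{\lambda_w\mid s(w)=x\}$ has fewer than $n$ elements. We have
\[
\Sigma(x)\lambda_{1+c/x}\subset\Sigma(x+c)
\]
whenever $x$ is a sum and $c\in C$. Choose $x_0$ for which $|\Sigma(x_0)|$ is maximal. Equality then holds for every $x$ obtained from $x_0$ by adding elements of $C$, and hence for all large $x\equiv\ell\pmod g$. So these sets $\Sigma(x)$ are translates of a single nonempty proper subset $D$ of $K$. Since $n$ is prime, there is a unique $\zeta(x)\in\Lambda$ with $\Sigma(x)=D\zeta(x)$. It satisfies
\begin{equation}\label{eq zeta}
\chi(\zeta(x))=x/\ell,\qquad\zeta(x+c)=\zeta(x)\lambda_{1+c/x}.
\end{equation}

Suppose that $x$ and $q_1x$ are large integers congruent to $\ell$ modulo $g$. The steps from $x$ to $x+c_1$ and from $q_1x$ to $q_1x+c_1'=q_1(x+c_1)$ have the same ratio. By \eqref{eq zeta}, the element $\zeta(q_1x)\zeta(x)^{-1}$ is therefore unchanged when $c_1$ is added to $x$. The same holds for $q_2$ and $c_2$.

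Let $u$ be the product of the denominators of $q_1$ and $q_2$. Choose a large $x\equiv\ell\pmod g$ that is divisible by $P''u^N$. For $0\le i,j\le N$, the numbers $x_{ij}=q_1^iq_2^jx$ are large multiples of $P''$, and they are congruent to $\ell$ modulo $g$. Moreover $x_{iN}\equiv x_{i0}$ and $x_{Nj}\equiv x_{0j}$ modulo $c_1c_2$. Multiplying the identities of the previous paragraph along the sides of this square gives
\begin{align*}
\alpha_1&:=\zeta(x_{N0})\zeta(x_{00})^{-1}=\zeta(x_{NN})\zeta(x_{0N})^{-1},\\
\alpha_2&:=\zeta(x_{0N})\zeta(x_{00})^{-1}=\zeta(x_{NN})\zeta(x_{N0})^{-1}.
\end{align*}
Hence $\alpha_1\alpha_2=\zeta(x_{NN})\zeta(x_{00})^{-1}=\alpha_2\alpha_1$. But $\chi(\alpha_i)=q_i^N$, so the commutator of these elements is $N^2\omega(q_1,q_2)\not\equiv0\pmod n$. This contradiction proves the claim.
\end{proof}

\subsection{Proof of Corollary \ref{cor intro}}
For (1), lift $\cW$ to the free group on $R(\cW)$ and apply Theorem \ref{thm main}(1).

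For (2), let $m\ge2$ and $\ell=1$. Take the $m$ forms whose ratios consist of one $3$ and $m-1$ copies of $2$, in any order. They all have sum $3\cdot2^{m-1}$. In $\Lambda(2,3,m)$ the commutator of $\lambda_2$ and $\lambda_3$ generates $K$. So the elements $\lambda_2^j\lambda_3\lambda_2^{m-1-j}$, for $0\le j<m$, are distinct for every lift. Theorem \ref{thm main}(2) and item (1) show that the threshold is $1-1/m$. When $m=2$, the forms are $(1,1,4)$ and $(1,2,3)$.

For (3), by item (1) we only need to treat the case where two distinct forms $w,w'$ have the same sum. Let $F$ be free on symbols $\xi_r$, for $r\in R(\cW)$, with $\chi(\xi_r)=r$. Let $F=F_1\supset F_2\supset\cdots$ be its lower central series. By independence, $\ker\chi=F_2$. The two forms have different sequences of ratios, so $\xi=\xi_w^{-1}\xi_{w'}$ is a nontrivial element of $F_2$.

Free groups are residually nilpotent, so $\xi\in F_k\setminus F_{k+1}$ for some $k\ge2$. The group $F/F_{k+1}$ is residually finite, so there is a normal subgroup $H\supset F_{k+1}$ of finite index in $F$ with $\xi\notin H$. Then $\Lambda=F/(H\cap F_2)$ maps to $\Q^*$ with finite kernel. Any lift to $\Lambda$ comes from an endomorphism of $F$ that acts trivially on $F/F_2$, and hence on $F_k/F_{k+1}$. So $\lambda_w^{-1}\lambda_{w'}$ is the image of $\xi$, which is nontrivial. Theorem \ref{thm main}(2), with $m=2$, gives $\delta(\cW)>0$.

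For (4), the case $k\le2$ follows from (1), and the case $c\le2$ from Theorem \ref{thm weights}. Let $k,c\ge3$. A lift of width one satisfies
\[
\lambda_3=\lambda_2\lambda_{3/2},\qquad\lambda_4=\lambda_2^2,\qquad\lambda_3\lambda_2=\lambda_4\lambda_{3/2},
\]
as one sees by comparing $(1,2)$ with $(1,1,1)$, then $(1,3)$ with $(1,1,2)$, and then $(1,2,3)$ with $(1,3,2)$. These equations imply $\lambda_3\lambda_2=\lambda_2\lambda_3$, which is impossible in $\Lambda(2,3,2)$. So the threshold is at least $1/2$. \qed

\section{Open questions}\label{sec questions}

Theorem \ref{thm main} places the property $\delta(\cW)=0$ between two conditions on the same system of equations. Solvability in a free group is sufficient, and solvability in every finite extension of the group generated by the ratios is necessary.

\begin{question}
Suppose that an admissible pattern has a lift of width one to every extension with finite kernel of the group generated by its ratios. Must its threshold be zero?
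\end{question}

A test case is the pair of forms with $\ell=1$ and ratios $(8,8,27,27)$ and $(36,36,36)$. The equation is $\lambda_8^2\lambda_{27}^2=\lambda_{36}^3$. By the theorem of Lyndon and Sch\"utzenberger \cite{LS}, every solution of $x^2y^2=z^3$ in a free group lies in a cyclic subgroup. So this pattern has no lift of width one to a free group. We know no finite obstruction for it.

By Corollary \ref{cor intro}, each of the numbers $0,\frac12,\frac23,\frac34,\dots$ is the threshold of an admissible pattern.

\begin{question}
Which other numbers are thresholds? Is there a pattern with threshold in $(0,\frac12)$? Is there an algorithm that decides whether $\delta(\cW)=0$?
\end{question}

\end{document}
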